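\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Geo}{\mathcal G}
\newcommand{\Lim}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dinf}{\partial_\infty}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Well-tempered homeomorphisms and the circle at infinity]
{Well-tempered homeomorphisms\\ and the circle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina, Fanoni and Tao proved that a well-tempered mapping class of an
infinite-type surface splits along proper lines into periodic maps and
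translations. We give a short proof. The lines are the sides of the convex
hulls of fixed sets on the circle at infinity, and the translations are
recognized by a height function built from forward orbits of curves.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Nielsen--Thurston classification for a connected,
orientable surface $S$ of infinite type. In finite type, a mapping class with
no twisting and no pseudo-Anosov piece is periodic. Infinite type allows other
behavior. The basic example is a \emph{translation}, that is, a generator of a
proper action of $\Z$.

Bestvina, Fanoni and Tao \cite{BFT} call a homeomorphism $f$, or its mapping
class, \emph{tempered} if $\sup_{n\in\Z} i(f^n(\alpha),\beta)<\infty$ for all
curves $\alpha,\beta$. They call it \emph{well tempered} if moreover the
iterates of each curve, pulled tight, accumulate on only finitely many complete
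geodesics. Their main theorem is the following.

\begin{thmintro}[\cite{BFT}]\label{thm:main}
Every well-tempered mapping class $\phi$ of an infinite-type surface $S$ has a
representative $f$ preserving a properly embedded $1$-manifold $\lambda$, with
no compact components, that has the following property. If $X$ is the closure
of a component of $S\ssm\lambda$, then a positive power of $f$ preserves $X$,
and the first return map of $X$ is isotopic to a periodic map or to a
translation.
\end{thmintro}

Along the way they characterize translations. A curve is \emph{wandering} if
its forward and backward iterates, pulled tight, leave every compact set.

\begin{thmintro}[\cite{BFT}]\label{thm:translation}
If all curves on an infinite-type surface are wandering for a mapping class
$\phi$, then $\phi$ contains a translation that is an isometry of some
hyperbolic metric.
\end{thmintro}

We give new proofs of both theorems. The proof in \cite{BFT}, the only earlier
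one we know, follows Casson \cite{CB} and sorts curves by their behavior under
iteration. It develops a criterion for infinitely many curves to span a
subsurface and a diagonal closure for families of lines. These give a
decomposition into three subsurfaces, whose components and adjacencies are
analyzed in order to find $\lambda$. We follow instead Nielsen \cite{Nielsen}
and Handel--Thurston \cite{HT}, and look at the fixed points of lifts on the
circle at infinity. This produces $\lambda$ directly, and none of those
intermediate steps is needed.

\subsection*{Strategy of proof}

Call a lift of a nonzero power of $f$ \emph{singular} if it fixes at least two
points of the circle and does not have north-south dynamics. Essentially,
$\lambda$ is the projection of the sides of the convex hulls of the fixed sets
of singular lifts. A curve that crosses such a hull has a limit leaf inside it.
Counting these leaves shows that the sides are locally finite, and this forces
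them to be disjoint. Conversely, every limit leaf lies in a hull. So $f$ is
periodic on the hulls, and the curves outside them wander (Section
\ref{sec:decomposition}).

For Theorem \ref{thm:translation}, we take a tail of the forward orbit of
\emph{every} curve, starting so late that the whole collection is locally
finite. The images under powers of $f$ of the set spanned by this collection
are nested, exhaust the surface and have empty intersection. This gives a
height function that $f$ increases by one (Section \ref{sec:translation}). The
argument does not involve the ends of the surface, an exhaustion by invariant
subsurfaces, or roots of translations. In Section \ref{sec:structure} we double
the pieces and deduce Theorem \ref{thm:main}.

\subsection*{Connection to earlier work}

No result of \cite{BFT} is assumed, but several ideas come from there: limit
sets, their duality (Lemma \ref{lem:duality}), counting strands near a limit
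leaf, and doubling the pieces. As in \cite{BFT}, periodic representatives are
supplied by Nielsen realization \cite{Kerckhoff,ACCL}. Convex hulls of fixed
sets go back to Nielsen's principal regions. Lemma \ref{lem:isolated} adapts
the usual proof that a finite $\omega$-limit set is a periodic orbit. Detecting
a translation by nested sets is familiar from Brouwer theory, and is used in
\cite[Section 8]{BFT} when the attracting and repelling ends differ.
Decompositions along invariant lines also appear in the homotopy Brouwer theory
of Handel \cite{Handel} and Bavard \cite{Bavard}.

\section{Background}

\subsection*{Standing assumptions}

Surfaces are connected and orientable, and have no boundary unless they are
called \emph{bordered}. Homeomorphisms preserve orientation. A \emph{hyperbolic
metric} is complete, has geodesic boundary, and contains no embedded
half-plane. Thus a hyperbolic surface is $S=\HH/\Gamma$, where the limit set of
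$\Gamma$ is the whole circle $S^1$. A \emph{curve} is a simple closed geodesic.
An \emph{axis} is a lift to $\HH$ of a closed geodesic, simple or not. For a
closed geodesic $\delta$, we write $f(\delta)$ for the geodesic homotopic to
its image, and we call $\delta$ \emph{wandering} if each compact set meets
$f^n(\delta)$ for only finitely many $n\in\Z$.

We use the following general results.

\begin{enumerate}
\item[(F1)] Lifts of homeomorphisms between hyperbolic surfaces extend to
homeomorphisms of $S^1$. Lifts of self-homeomorphisms of a bordered hyperbolic
surface extend to the ideal boundary of its universal cover. In either case,
two self-homeomorphisms are isotopic if and only if they have lifts with the
same boundary map. The double of a bordered hyperbolic surface is hyperbolic.
See \cite{CC} and \cite[Section 3]{Saric}.

\item[(F2)] A finite-order mapping class of a hyperbolic surface contains a
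periodic isometry of some hyperbolic metric; see \cite{Kerckhoff} and
\cite[Theorem 2]{ACCL}. (The metric of \cite{ACCL} is exhausted by finite-area
subsurfaces with compact geodesic boundary, so it has no half-planes.)

\item[(F3)] Every homeomorphism $g$ of $S^1$ extends to a homeomorphism $E(g)$
of the closed disk, in such a way that $E(agb)=aE(g)b$ for all conformal
automorphisms $a,b$ of the disk \cite{DE}.

\item[(F4)] If two disjoint open sets meet the limit set of a nonelementary
Fuchsian group, then some hyperbolic element of the group has a fixed point in
each \cite[Section 5.3]{Beardon}.
\end{enumerate}

\subsection{Geodesics and hulls}

Let $\Geo$ be the space of complete geodesics of $\HH$, that is, of unordered
pairs of distinct points of $S^1$. The geodesics meeting a compact subset of
$\HH$ form a compact subset of $\Geo$. So a family of geodesics is locally
finite in $\Geo$ if and only if it is locally finite in $\HH$.

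A \emph{hull} $C\subset\HH$ is the convex hull of a closed set
$\dinf C\subset S^1$ with at least two points. Its \emph{sides} are the
geodesics in its frontier; a single geodesic is a hull and is its own side.
Homeomorphisms of $S^1$ act on geodesics and on hulls. Two geodesics
\emph{cross} if they meet transversely. A geodesic \emph{crosses} $C$ if it
crosses a geodesic contained in $C$, or equivalently if it separates two points
of $\dinf C$. By convexity, a geodesic crosses at most two sides of $C$.

Let $B$ be a lift of a curve $\beta$, and let $J\subset B$ be an open arc
shorter than $\beta$. The geodesics crossing $B$ at a point of $J$ form an open
subset of $\Geo$, which we call a \emph{window}. If $S$ has infinite type, then
\emph{the windows cover $\Geo$}. Indeed, a geodesic pants decomposition
\cite{AR}, together with transverse curves, cuts $S$ into disks and
once-punctured disks, and these contain no complete geodesic. A window on $B$
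contains at most one geodesic from each orbit of the stabilizer $\Gamma_B$,
which gives the following criterion.

\begin{lemma}\label{lem:criterion}
Let $S$ have infinite type and let $\Lambda\subset\Geo$ be $\Gamma$-invariant.
If every lift $B$ of a curve crosses only finitely many members of $\Lambda$
modulo $\Gamma_B$, then $\Lambda$ is locally finite. \qed
\end{lemma}

A \emph{discrete lamination} is a $\Gamma$-invariant, locally finite family of
pairwise disjoint geodesics, called its \emph{leaves}. Its \emph{regions} are
the closures of its complementary components in $\HH$; they are hulls. The next
lemma is standard (compare \cite[Section 3]{BFT}).

\begin{lemma}\label{lem:straighten}
Let $\psi\colon S\to S'$ be a homeomorphism of hyperbolic surfaces, $g$ the
boundary map of a lift, and $\Lambda$ a discrete lamination for $S$. After an
isotopy of $\psi$, the lift with boundary map $g$ sends each leaf $\ell$ onto
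$g\ell$ and each region $R$ onto $gR$.
\end{lemma}

\begin{proof}
The family $g\Lambda$ is a discrete lamination for $S'$, with regions $gR$. The
stabilizer of a leaf is trivial or generated by a translation along it. So we
can choose homeomorphisms $\ell\to g\ell$ equivariantly, agreeing with $g$ at
the endpoints. Together with $g$, they define a homeomorphism between the
Jordan curves bounding $R$ and $gR$ in the closed disk. Extend it over $R$
using Riemann maps and (F3). The extension does not depend on the Riemann maps,
so it is equivariant. By local finiteness we get a homeomorphism of $\HH$. It
descends to $S\to S'$ and induces the same isomorphism of deck groups as $g$.
Hence its boundary map is $g$, and (F1) gives the isotopy.
\end{proof}

\section{Limit sets}\label{sec:limits}

In this section $S=\HH/\Gamma$ has infinite type, and $f$ is a homeomorphism
whose mapping class has infinite order. Let $G$ be the group of boundary maps
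of all lifts of all powers of $f$. By (F1), giving degree $n$ to the lifts of
$f^n$ defines a homomorphism $\deg\colon G\to\Z$ with kernel $\Gamma$.

The \emph{limit set} $\Lim(\alpha)\subset\Geo$ of a closed geodesic $\alpha$
consists of the limits of sequences $A_k$, where $A_k$ is a lift of
$f^{n_k}(\alpha)$ and $|n_k|\to\infty$. We call its members \emph{limit
leaves}. It is $G$-invariant, and it is empty exactly when $\alpha$ is
wandering. For a curve, it consists of the lifts of the geodesics on which the
iterates accumulate in $S$. So $f$ is well tempered if it is tempered and
$\Lim(\alpha)$ consists of finitely many $\Gamma$-orbits for every curve
$\alpha$.

\begin{lemma}\label{lem:duality}
Let $\alpha,\beta$ be closed geodesics. If a member of $\Lim(\alpha)$ crosses a
lift of $\beta$, then every lift of $\alpha$ meets a member of $\Lim(\beta)$.
\end{lemma}

\begin{proof}
For infinitely many $n$, $f^n(\alpha)$ crosses $\beta$, and so $f^{-n}(\beta)$
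crosses $\alpha$. The claim follows because $\alpha$ is compact.
\end{proof}

A homeomorphism of $S^1$ is \emph{north-south} if it has exactly two fixed
points, one attracting and one repelling.

\begin{lemma}\label{lem:isolated}
Let $\ell$ be an isolated point of $\Lim(\alpha)$. If its endpoints are fixed
by a north-south element $h\in G$ of nonzero degree, then $\ell$ is an axis.
\end{lemma}

\begin{proof}
Inverting $f$ and $h$ if necessary, assume that $\ell$ is a limit with
$n_k\to+\infty$ and that $\deg h>0$. Let $V$ be a compact neighborhood of
$\ell$ with $V\cap\Lim(\alpha)=\{\ell\}$. The compact set
$hV\ssm\operatorname{int}V$ misses $\Lim(\alpha)$. So there is $n_0$ such that
it contains no lift of $f^n(\alpha)$ with $n\ge n_0$. Pick a lift $A\in V$ of
some $f^n(\alpha)$ with $n\geq n_0$. By induction, $h^jA\in V$ for all
$j\ge0$.

Since $V$ is compact, one endpoint of $A$ is the repelling fixed point of $h$.
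The axes $A$ and $hA$ then share an endpoint, so they are equal because
$\Gamma$ is discrete. Thus $h$ fixes both endpoints of $A$, and $A=\ell$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $f$ be well tempered and let $\alpha$ be a curve.
\begin{enumerate}
\item For each window $V$ there is $N$ such that, for every $n$, at most $N$
lifts of $f^n(\alpha)$ belong to $V$.
\item $\Lim(\alpha)$ is locally finite, and the endpoints of each of its
members are fixed by an element of $G$ of nonzero degree.
\item If lifts $A_k$ of iterates of $\alpha$ all cross an axis $B$ and converge
to $m\in\Geo$, then $m$ crosses $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V$ is defined by the curve $\beta$, take
$N=\sup_n i(f^n(\alpha),\beta)$.

(2) Let $\ell=\lim A_k$ be a limit leaf. If a window $V$ contains distinct
translates $\gamma_1\ell,\dots,\gamma_M\ell$ with $\gamma_j\in\Gamma$, then for
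large $k$ it contains the distinct lifts $\gamma_jA_k$. So $M\le N$. Thus each
of the finitely many $\Gamma$-orbits in $\Lim(\alpha)$ is locally finite. The
group $G/\Gamma\cong\Z$ permutes these orbits, so an element of nonzero degree
preserves $\ell$. Its square fixes the endpoints.

(3) If not, then $m$ shares an endpoint with $B$. Let $\gamma\in\Gamma$
translate along $B$ away from this endpoint, so that $\gamma^jm\to B$. A window
$V$ containing $B$ contains $\gamma^jm$ for $N+1$ values of $j$. For large $k$
it contains the corresponding lifts $\gamma^jA_k$. These are distinct because
$A_k$ crosses $B$, which contradicts (1).
\end{proof}

\section{Singular lifts: the canonical decomposition}\label{sec:decomposition}

We keep the notation of Section \ref{sec:limits} and assume that $f$ is well
tempered. An element $g\in G$ is \emph{singular} if it has nonzero degree,
fixes at least two points, and is not north-south. The hull $C_g$ of $\Fix(g)$
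is then a \emph{singular hull}. Conjugates of $g$ are singular, and nonzero
powers of $g$ are singular with the same hull. Set
\[
\Lambda=\{\text{sides of singular hulls}\}.
\]
The goal of this section is to prove two propositions.

\begin{prop}\label{prop:lamination}
The family $\Lambda$ is a $G$-invariant discrete lamination, and no leaf is an
axis. Every singular hull is a leaf or a region of $\Lambda$.
\end{prop}

Call a region of $\Lambda$ \emph{regular} if it is not a singular hull.

\begin{prop}\label{prop:regular}
Let $R$ be a regular region.
\begin{enumerate}
\item Every axis contained in $R$ projects to a wandering closed geodesic.
\item Every geodesic crossing $R$ crosses an axis contained in $R$.
\end{enumerate}
\end{prop}

We first show that singular hulls produce limit leaves, and that they account
for all of them.

\begin{lemma}\label{lem:converge}
If $g$ is singular and a geodesic $m$ crosses $C_g$, then $g^nm$ converges to a
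geodesic in $C_g$, either as $n\to+\infty$ or as $n\to-\infty$.
\end{lemma}

\begin{proof}
The endpoints $x,y$ of $m$ separate two fixed points $a,b$. As $n\to\pm\infty$,
the points $g^nx$ and $g^ny$ converge to fixed points $x^\pm$ and $y^\pm$,
staying in opposite arcs from $a$ to $b$. We are done unless $x^+=y^+$ and
$x^-=y^-$. In that case all four limits lie in $\{a,b\}$. Then $g$ has no other
fixed point and moves both arcs toward $x^+$, so it is north-south, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:inhull}
For every curve $\alpha$, each $\ell\in\Lim(\alpha)$ lies in a singular hull.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}(2), $\ell$ is isolated and its endpoints are fixed by
some $h$ of nonzero degree. If $h$ is singular, we are done. Otherwise Lemma
\ref{lem:isolated} shows that $\ell$ is the axis of some $\gamma\in\Gamma$.

Choose a curve $\beta$ with a lift $B$ crossing $\ell$. Move the geodesics
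$h^nB$ by powers of $\gamma$ so that they meet a fixed compact arc of $\ell$. A
subsequence converges to some $m\in\Lim(\beta)$, and $m$ crosses $\ell$ by
Lemma \ref{lem:count}(3). The geodesics $h^nm$ all cross $\ell$ and belong to
the locally finite family $\Lim(\beta)$. Hence $h^am=\gamma^jh^bm$ for some
$a\ne b$ and some $j$. The element $h^{-b}\gamma^{-j}h^a$ has nonzero degree,
fixes the endpoints of $\ell$, and preserves $m$. It therefore fixes four
points, so it is singular, and its hull contains $\ell$.
\end{proof}

\begin{lemma}\label{lem:share}
Let $g$ be singular and let $x\in\Fix(g)$.
\begin{enumerate}
\item If $\gamma\in\Gamma\ssm\{1\}$ fixes $x$, then $g$ commutes with $\gamma$
and has a fixed point in each component of $S^1\ssm\Fix(\gamma)$. In
particular, $x$ is not an endpoint of a side of $C_g$.
\item If a singular element $h$ fixes $x$, then $g$ and $h$ have a common
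nontrivial power. In particular, $C_g=C_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabilizer of $x$ in $\Gamma$ is infinite cyclic and is normalized by
$g$. Conjugation by $g$ preserves the direction in which $\gamma$ moves points
on either side of $x$, so $g\gamma g^{-1}=\gamma$. If $\gamma$ is parabolic, a
second fixed point of $g$ is the one we want. If $\gamma$ is hyperbolic, then
its axis $B$ lies in $C_g$. Let $A$ be a lift of a curve, chosen to cross $B$.
By Lemmas \ref{lem:converge} and \ref{lem:count}(3), a limit of the geodesics
$g^nA$ lies in $C_g$ and crosses $B$. Its endpoints are the required fixed
points. In both cases the $\gamma$-invariant set $\Fix(g)$ accumulates at $x$
from both sides, which gives the last assertion.

(2) Pass to powers of the same degree, so that $g=h\gamma$ with
$\gamma\in\Gamma$ fixing $x$. Suppose $\gamma\ne1$. By (1), $h$ commutes with
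$\gamma$ and fixes a point $y\notin\Fix(\gamma)$. Then $g^ny=\gamma^ny$ for all
$n\in\Z$. So $g$ has no fixed point in the component of $S^1\ssm\Fix(\gamma)$
containing $y$, contradicting (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lamination}]
Invariance is clear, and no side is an axis by Lemma \ref{lem:share}(1).

Fix a curve $\alpha$. We claim that there are finitely many $\Gamma$-orbits of
pairs $(A,C)$ in which $A$ is a lift of $\alpha$ crossing a singular hull $C$.
Let $\ell_1,\dots,\ell_r$ represent the $\Gamma$-orbits in $\Lim(\alpha)$. By
Lemma \ref{lem:inhull} there are singular elements $g_j$ with
$\ell_j\subset C_{g_j}$. Given a pair $(A,C_g)$, Lemma \ref{lem:converge} lets
us move it by $\Gamma$ so that $g^nA$ converges to some $\ell_j\subset C_g$ in
one direction of time. By Lemma \ref{lem:share}(2), $C_g=C_{g_j}$, and $g$ and
$g_j$ have a common power. So $g_j^nA\to\ell_j$ in one direction of time. Apply
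Lemma \ref{lem:count}(1) to a window containing $\ell_j$: for each direction,
at most $N$ lifts $A$ behave in this way. This proves the claim. Since $A$
crosses at most two sides of each hull, $\Lambda$ is locally finite by Lemma
\ref{lem:criterion}.

Now suppose that a side $s$ of $C_h$ crosses a singular hull $C_g$. By Lemma
\ref{lem:converge}, the geodesics $g^ns\in\Lambda$ converge in one direction to
a geodesic in $C_g$. By local finiteness this sequence is eventually constant,
so $s\subset C_g$. Lemma \ref{lem:share}(2) gives $C_h=C_g$, but a hull is not
crossed by its own sides. Thus no member of $\Lambda$ crosses a singular hull.
It follows that the members of $\Lambda$ are pairwise disjoint, and that every
singular hull with interior is a region.
\end{proof}

Let $s$ be a side of a regular region $R$, and let $I_s\subset S^1$ be the open
arc cut off by $s$ on the side of $R$. Choose a singular element $g_s$ whose
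hull has $s$ as a side. This hull is either $s$ or the region across $s$ from
$R$. Therefore
\begin{equation}\label{eq:side}
\text{$g_s$ preserves $R$, fixes the endpoints of $s$, and has no fixed point
in $I_s$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
(1) An axis $A\subset R$ is not a leaf. So it lies in the interior of $R$ and
misses all singular hulls. Let $\delta$ be its projection. A member of
$\Lim(\delta)$ would cross a lift of some curve $\beta$. By Lemma
\ref{lem:duality}, $A$ would then meet a member of $\Lim(\beta)$, contradicting
Lemma \ref{lem:inhull}.

(2) Let $\Gamma_R$ be the stabilizer of $R$ in $\Gamma$. Let $P\subset\dinf R$
be the closure of the set of fixed points of its nontrivial elements. By (F4),
it suffices to show that $P=\dinf R$. An open arc in $\dinf R$ spans a
half-plane in $R$, and every element of $\Gamma$ whose axis is inside this
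half-plane preserves $R$. So such an arc lies in $P$, by (F4) applied to
$\Gamma$.

It remains to show that $P$ contains the endpoints of each side $s$ of $R$.
Since $P$ is closed and $g_s$-invariant, by \eqref{eq:side} it is enough to
find one point of $P$ in $I_s$. If $s$ is the only side, then
$I_s\subset\dinf R$ and we are done. Otherwise let $t$ be another side, and put
\[
\gamma=g_s^{\,\deg g_t}\,g_t^{-\deg g_s}\in\Gamma_R.
\]
Some endpoint of $t$ lies in $I_s$, and $\gamma$ moves it, so $\gamma\ne1$. By
Lemma \ref{lem:share}(1), the fixed points of $\gamma$ are not endpoints of
$s$. Hence they lie in $I_s$.
\end{proof}

Although we will not need it, the decomposition sorts curves just as in
\cite{BFT}.

\begin{cor}
A curve is periodic if and only if its lifts lie in singular hulls, and it is
wandering if and only if its lifts lie in regular regions.
\end{cor}

\begin{proof}
A lift contained in $C_g$ is fixed by $g$, so its projection is periodic. The
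lifts of a periodic curve are limit leaves, so Lemma \ref{lem:inhull} gives the
converse. A curve with a lift crossing a leaf of $\Lambda$ is not wandering, by
Lemma \ref{lem:converge}. The remaining curves lift to regular regions, and
they wander by Proposition \ref{prop:regular}(1).
\end{proof}

\section{Recognizing translations}\label{sec:translation}

This section is independent of Section \ref{sec:decomposition}.

\begin{proof}[Proof of Theorem \ref{thm:translation}]
Let $f\in\phi$, and let $G$ be as in Section \ref{sec:limits}. Enumerate the
curves of $S$ as $\alpha_1,\alpha_2,\dots$. Choose $N_i$ so that
$f^k(\alpha_i)$ is disjoint from $\alpha_1,\dots,\alpha_i$ for all $k\ge N_i$.
For $n\in\Z$ put
\[
\U_n=\{f^k(\alpha_i)\mid i\ge1,\ k\ge N_i+n\}=f^n(\U_0).
\]
A given curve crosses $f^k(\alpha_i)$ for only finitely many pairs $(i,k)$ with
$k\ge N_i$. Consequently, every curve $\beta$ has the following properties:
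\begin{enumerate}
\item[(a)] for each $n$, $\beta$ crosses finitely many members of $\U_n$;
\item[(b)] for $n\gg0$, $\beta$ crosses no member of $\U_n$;
\item[(c)] for $n\ll0$, $\beta$ belongs to $\U_n$.
\end{enumerate}

Let $\widetilde\U_n$ be the set of lifts of members of $\U_n$. Crossing
generates an equivalence relation on $\widetilde\U_n$, whose classes we call
\emph{clusters}. An \emph{$n$-hull} is the smallest hull containing a cluster
of $\widetilde\U_n$. The union of a cluster is connected, so
\begin{equation}\label{eq:cluster}
\text{a geodesic crossing the hull of a cluster crosses a member of that
cluster.}
\end{equation}
Let $\Theta$ be the set of sides of all $n$-hulls, for all $n$. An element
$g\in G$ takes $n$-hulls to $(n+\deg g)$-hulls, so $\Theta$ is $G$-invariant.

\medskip\noindent\textbf{Claim 1.} $\Theta$ is a discrete lamination.

\smallskip
Let $s$ be a side of an $n$-hull $C$. By \eqref{eq:cluster}, a member of
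$\widetilde\U_n$ crossing $s$ would belong to the cluster defining $C$, and so
would lie in $C$, which is absurd. Thus $s$ crosses no member of
$\widetilde\U_n$. For $n'\ge n$ we have
$\widetilde\U_{n'}\subset\widetilde\U_n$, so by \eqref{eq:cluster} $s$ crosses
no $n'$-hull. Hence the members of $\Theta$ are pairwise disjoint.

Let $B$ be a lift of a curve. For each $n$, (a) and \eqref{eq:cluster} show
that, modulo $\Gamma_B$, $B$ crosses finitely many $n$-hulls, and hence
finitely many of their sides. It crosses no such side for $n\gg0$, by (b), or
for $n\ll0$, by (c) and the previous paragraph. Lemma \ref{lem:criterion}
proves the claim.

\medskip\noindent\textbf{Claim 2.} For each region $R$ of $\Theta$ there is a
largest integer $n=H(R)$ such that $R$ lies in an $n$-hull.

\smallskip
Let $B$ be a lift of a curve, chosen to cross $R$. For $n\gg0$, $B$ crosses no
$n$-hull, so no $n$-hull contains $R$. For $n\ll0$, $B$ lies in an $n$-hull
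$C$. The interior of $R$ is connected, meets $C$, and misses the frontier of
$C$. So $R\subset C$, proving the claim.

\medskip
We have $H(gR)=H(R)+\deg g$ for all $g\in G$. By Lemma \ref{lem:straighten}, we
may choose $f$ so that its lifts move the regions of $\Theta$ as their boundary
maps do. Let $K\subset S$ be compact. Its preimage meets only finitely many
$\Gamma$-orbits of regions, so $H$ is bounded on the regions it meets. Since
lifts of $f^n$ change $H$ by $n$, we get $f^n(K)\cap K=\emptyset$ for large
$|n|$. Thus $f$ is a translation.

The quotient $S/\langle f\rangle$ is a surface with nonabelian fundamental
group, so it has a hyperbolic metric. The lifted metric on $S$ is
$f$-invariant. It has no half-planes, because a nonelementary Fuchsian group
has the same limit set as each of its nontrivial normal subgroups.
\end{proof}

\section{The structure theorem}\label{sec:structure}

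Let $\phi$ be well tempered and of infinite order, and let $\Lambda$ be the
lamination of Section \ref{sec:decomposition}. By Lemma \ref{lem:straighten},
choose $f\in\phi$ whose lifts preserve $\Lambda$. By Proposition
\ref{prop:lamination}, the projection $\lambda_0$ of $\Lambda$ is an
$f$-invariant, locally finite union of disjoint proper lines. Cutting $S$ along
$\lambda_0$ gives the \emph{pieces} $X=R/\Gamma_R$, where $R$ is a region.

\subsection{The first return maps}

Assume for now that $\Lambda\ne\emptyset$. Then each piece $X=R/\Gamma_R$ is a
bordered hyperbolic surface, and its boundary components are lines. A singular
element fixing the endpoints of a side of $R$ preserves $R$, so $f$ returns to
$X$. Let $F\colon X\to X$ be the first return, and let $DF\colon DX\to DX$ be
its double. The universal cover of $DX$ is a copy of $\HH$, tiled by lifts of
the two halves, and we take $R$ to be one of the tiles. The lifts of
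$\partial X$ form a discrete lamination $\Sigma$ for $DX$, whose regions are
the tiles.

\begin{lemma}\label{lem:double}
If $R$ is a singular hull, then the mapping class of $DF$ has finite order. If
$R$ is regular, then $DX$ has infinite type and all its curves are wandering
for $DF$.
\end{lemma}

\begin{proof}
If $R=C_g$, then a nonzero power of $F$ has a lift that is the identity on
$\dinf R=\Fix(g)$. By (F1) this power is isotopic to the identity, and so is
its double.

Let $R$ be regular. By Proposition \ref{prop:regular}, each half of $DX$
contains closed geodesics, and all of these are wandering for $DF$. Hence the
class of $DF$ has infinite order. Also $DX$ has infinite type, since on a
finite-type surface a single compact set meets all closed geodesics. So Lemmas
\ref{lem:duality} and \ref{lem:isolated} apply to $DF$.

Let $\alpha$ be a curve in $DX$, with limit set $\Lim(\alpha)$ under $DF$. A
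geodesic that is not in $\Sigma$ crosses a tile. By Proposition
\ref{prop:regular}, it then crosses a lift of a wandering closed geodesic, so
by Lemma \ref{lem:duality} it is not in $\Lim(\alpha)$. Thus
$\Lim(\alpha)\subset\Sigma$, and all limit leaves are isolated.

Suppose that $\Lim(\alpha)\neq\emptyset$. Being invariant under deck
transformations, it contains a side $s$ of $R$. Some nonzero power of $DF$ has
a lift preserving $R$ whose boundary map $h$ agrees with $g_s$ on $\dinf R$. By
\eqref{eq:side}, the $h$-orbit of a point of $\dinf R\cap I_s$ runs from one
endpoint of $s$ to the other, so $h$ has no fixed point in $I_s$. As $DF$ is a
double, $h$ commutes with the reflection in $s$. Therefore $h$ is north-south.
By Lemma \ref{lem:isolated}, $s$ projects to a closed geodesic of $DX$. This is
impossible, because $\partial X$ consists of lines.
\end{proof}

\begin{prop}\label{prop:return}
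The first return $F$ is isotopic to an isometry of some hyperbolic metric on
$X$. This isometry is periodic if $R$ is a singular hull, and is a translation
if $R$ is regular.
\end{prop}

\begin{proof}
By Lemma \ref{lem:double}, either (F2) or Theorem \ref{thm:translation} applies
to $DF$. We get a hyperbolic surface $Y$, a homeomorphism $\psi\colon DX\to Y$,
and an isometry $j$ of $Y$ of the required type, such that $\psi^{-1}j\psi$ is
isotopic to $DF$. By Lemma \ref{lem:straighten} applied to $\Sigma$, we may
assume that a lift $\tilde\psi$ maps $R$ onto a hull $R'$.

Take a lift of $DF$ preserving $R$. Choose the lift $\tilde\jmath$ of $j$ for
which $\tilde\psi^{-1}\tilde\jmath\,\tilde\psi$ has the same boundary map. The
isometry $\tilde\jmath$ preserves $\dinf R'$, and hence $R'$. So
$\psi^{-1}j\psi$ preserves $X$, and by (F1) its restriction to $X$ is isotopic
to $F$. This restriction is an isometry of the metric pulled back from $Y$, and
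it is periodic or a translation according as $j$ is.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\phi$ has finite order, take $\lambda=\emptyset$ and apply (F2). Suppose
that it has infinite order. If $\Lambda=\emptyset$, then there are no singular
hulls, so all curves wander by Lemma \ref{lem:inhull}. We then take
$\lambda=\emptyset$ and apply Theorem \ref{thm:translation}.

Otherwise, Proposition \ref{prop:return} describes the first return to every
piece. If no line of $\lambda_0$ has the same piece on both sides, the pieces
are the closures of the components of $S\ssm\lambda_0$, and we take
$\lambda=\lambda_0$.

In general, the lines with the same piece on both sides form an $f$-invariant,
locally finite family. Replace each such line $\ell$ by a strip
$\ell\times[-1,1]$, and extend $f$ over the strips by
$(x,t)\mapsto(f(x),\pm t)$. The map collapsing the strips is homotopic to a
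homeomorphism onto $S$, and by (F1) this homeomorphism conjugates the new map
to a representative of $\phi$. Let $\lambda$ consist of the boundaries of the
strips and the other lines of $\lambda_0$. The closure of each complementary
component is now a piece or a strip. The map returns to each strip, since every
leaf of $\Lambda$ is fixed by a singular element. Identifying $\ell$ with the
real line, the first return to a strip is isotopic to $(x,t)\mapsto\pm(x,t)$,
which is periodic.
\end{proof}

\end{document}
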